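\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}

\begin{document}

\title[The symmetric square of an annulus]{A Short Computation of the Hochschild Cohomology of the Symmetric Square of an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
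We give a short proof of the theorem of Lu and Wang that determines the Hochschild cohomology of the symmetric square dg algebra of an annulus with stops. This dg algebra is a square-zero extension of the corresponding dg algebra of a disk. Filtering by vertices reduces the computation to the inspection of unit squares in a triangular grid, and at most four of these squares contribute. The argument works over any field, treats all numbers of stops at once, and uses neither a reduction system nor an $A_\infty$-model. It also gives the Hochschild cohomology of the cohomology algebra and the criterion for formality.
\end{abstract}

\maketitle

\section{Introduction}

Partially wrapped Fukaya categories of symmetric products of surfaces link symplectic geometry to the representation theory of finite-dimensional algebras. Auroux \cite{Au1,Au2} described them by the strand algebras of bordered Heegaard Floer theory \cite{LOT}. For a disk with stops, Dyckerhoff, Jasso and Lekili \cite{DJL} identified them with the perfect derived categories of higher Auslander algebras of type $\mathbb A$.

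The Hochschild cohomology of these categories is known in several cases. For the surface itself it is that of a graded gentle algebra; see \cite{BSSWW,Op}. For symmetric products of a disk, Schroll, Solotar and Wen \cite{SSW} showed that it is one-dimensional, extending a result of Happel on Auslander algebras \cite{Ha2}. The symmetric square of an annulus was computed by Lu and Wang \cite{LW}.

In this paper we give a shorter proof of their main result, \cite[Theorem~1.3]{LW}. Consider an annulus with $n_1$ stops on one boundary component and $n_2\ge n_1$ on the other. As in \cite{LW}, we leave aside the trivial case $n_1=n_2=1$. Let $\tA_{n_1,n_2}$ be its symmetric square dg algebra, whose grading depends on an integer $m$ (see Section~\ref{sec:algebra}).

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
The nonzero Hochschild cohomology groups of $\tA_{n_1,n_2}$ have the following dimensions, where columns of equal degree are to be added.
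\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
\hline
 & $\HH^0$ & $\HH^1$ & $\HH^{1-m}$ & $\HH^{m+3}$\\
\hline
$n_1=1,\ n_2=2$ & $1$ & $1$ & $1$ & $0$\\
$n_1=1,\ n_2\ge3$ & $1$ & $1$ & $0$ & $0$\\
$n_1=2,\ n_2=2$ & $1$ & $1$ & $1$ & $1$\\
$n_1=2,\ n_2\ge3$ & $1$ & $1$ & $0$ & $1$\\
$n_2\ge n_1\ge3$ & $1$ & $1$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The proof in \cite{LW}, the only earlier one we know of, passes through the cohomology algebra $\cA_{n_1,n_2}$. It presents both algebras by quivers with relations, constructs a minimal $A_\infty$-model, computes the ranks in a reduction system complex separately for $n_1=1$, $n_1=2$ and $n_1\ge3$, and concludes with a spectral sequence. We work with the dg algebra directly, in two steps.

First, we write $\tA_{n_1,n_2}=B\oplus M$, where $B$ is the dg algebra of a disk and $M$ is a square-zero ideal. The four columns of the table are then the four Ext groups between the $B$-bimodules $B$ and $M$.

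Second, we filter each Ext complex by the vertices of $B$, which form a triangular grid. Each piece of the filtration involves only one unit square of the grid. In each of the four complexes at most one square fails to be acyclic, so there are no ranks or connecting maps to compute.

The other two theorems in the introduction of \cite{LW} follow from the same inspection.

\begin{theorem}[see Theorem~\ref{thm:graded} and Corollary~\ref{cor:formal}]
The bigraded Hochschild cohomology of $\cA_{n_1,n_2}$ has a basis with one element in each of the bidegrees $(0,0)$ and $(1,0)$, one in $(1,-m)$ if $n_2=2$, one in $(2,m+1)$ if $n_1=2$, and two more, in $(1,0)$ and $(3,-1)$, if $n_1\ge2$. The dg algebra $\tA_{n_1,n_2}$ is formal exactly when $n_1=1$, and it always has a minimal model with $m_r=0$ for $r\ge4$.
\end{theorem}

The general tools are classical. The first step is a dg version of the decomposition of the Hochschild complex of a split algebra due to Cibils, Marcos, Redondo and Solotar \cite{CMRS}. The filtration by vertices is a form of Happel's induction on one-point extensions \cite{Ha1}. The squares lift to $B$ the resolutions of simple modules over an Auslander algebra given by almost split sequences \cite{ARS}. What is new here is their application to $\tA_{n_1,n_2}$. We prove each of them in the form needed, and we take only definitions from \cite{LW}.

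\begin{notation}
We work over an arbitrary field $\Bbbk$. Differentials have degree $1$, paths are composed from left to right, and unadorned tensor products are over $\Bbbk$. We put $N=n_1+n_2$ and $t=n_1+1$, so that $2\le t<N$.
\end{notation}

\section{Preliminaries}

\subsection{Strand algebras of symmetric squares}\label{subsec:strands}

Let $L_1,\dots,L_N$ be a full formal arc system on a surface with stops $(\Sigma,\Lambda)$, and let $G$ be its gentle algebra. By \cite{Au1,Au2}, the products $L_i\times L_j$ with $i<j$ generate $\mathcal W(\Sym^2(\Sigma),\Lambda^{(2)})$, and their dg endomorphism algebra has the following model.

A basis of the morphisms from $L_i\times L_j$ to $L_k\times L_l$ consists of the \emph{diagrams}. A diagram is a pair of nonzero paths of $G$, called \emph{strands}, that join $\{i,j\}$ bijectively to $\{k,l\}$. Strands may be constant. Diagrams are multiplied by concatenating their strands. The product is zero if one of the concatenations vanishes in $G$ or if the two strands cross twice. The differential resolves a crossing. Like \cite[Section~2.1]{LW}, we take this model as the definition of the \emph{symmetric square dg algebra}.

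\subsection{Hochschild cohomology of directed dg algebras}

Let $V$ be a finite poset. We call a finite-dimensional dg algebra $B$ \emph{directed} if it has a complete set of closed orthogonal idempotents $(e_v)_{v\in V}$ of degree zero such that
\[
B=K\oplus\bar B,\qquad K=\bigoplus_{v}\Bbbk e_v,\qquad \bar B=\bigoplus_{v<w}e_vBe_w.
\]
Let $S_v$ and $S'_v$ be the one-dimensional right and left modules at $v$. For dg bimodules $X$ and $Y$ put
\[
E(X,Y)=\RHom_{B^e}(X,Y),
\]
so that $\HH^*(B)=H^*E(B,B)$. Write $T=\bigoplus_{r\ge0}\bar B[1]^{\otimes_K r}$. The bar resolution of $B$ and the two-sided bar resolution of $X$, both relative to $K$, give
\begin{equation}\label{eq:bar}
E(B,Y)\simeq\Hom_{K^e}(T,Y),\qquad
E(X,Y)\simeq\Hom_{K^e}(T\otimes_KX\otimes_KT,Y).
\end{equation}

\begin{lemma}[cf.\ \cite{CMRS}]\label{lem:split}
Let $A=B\oplus M$ be a directed dg algebra, where $B\supseteq K$ is a dg subalgebra and $M$ is a dg ideal with $M\otimes_KB\otimes_KM=0$. If $\HH^*(B)=\Bbbk$, then
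\[
\HH^r(A)\cong H^rE(B,B)\oplus H^{r-1}E(M,M)\oplus H^{r-1}E(M,B)\oplus H^rE(B,M).
\]
\end{lemma}

\begin{proof}
By hypothesis a nonzero tensor over $K$ has at most one factor in $M$. The Hochschild complex of $A$ is therefore
\[
\Hom_{K^e}\bigl(T\oplus(T\otimes_KM[1]\otimes_KT),\ B\oplus M\bigr).
\]
By \eqref{eq:bar} its four blocks are $E(B,B)$, $E(M,M)[-1]$, $E(M,B)[-1]$ and $E(B,M)$. Give $B$ \emph{weight} $0$ and $M$ weight $1$. Then the blocks have weights $0$, $0$, $-1$ and $1$, and the Hochschild differential preserves weight. It also never decreases the number of inputs in $M$. So its only component between different blocks goes from $E(B,B)$ to $E(M,M)[-1]$. This component vanishes on cohomology, because $H^*E(B,B)$ is spanned by the unit, which is a cocycle for $A$.
\end{proof}

\begin{lemma}[cf.\ \cite{Ha1}]\label{lem:filter}
Let $X$ and $Y$ be dg bimodules over a directed dg algebra $B$.
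\begin{enumerate}
\item Suppose that each nonzero left module $Xe_w$ is isomorphic to a shifted projective $Be_{v(w)}[-r_w]$. Then $E(X,Y)$ is an iterated extension of the complexes $\RHom_B(S_w,e_{v(w)}Y)[r_w]$, one for each such $w$.
\item $E(B,X)$ is an iterated extension of the complexes $\RHom_{B^{\op}}(S'_w,Xe_w)$, one for each $w\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Refine the order of $V$ to a total order $\preceq$. The sub-bimodules $\bigoplus_{w'\succeq w}Xe_{w'}$ filter $X$, with subquotients $Xe_w\otimes S_w$. For (1), the exact functor $Be_v\otimes-$ is left adjoint to the exact functor $Y\mapsto e_vY$, so
\[
E(Be_v\otimes S_w,Y)\simeq\RHom_B(S_w,e_vY).
\]
For (2), we have $Xe_w\otimes S_w=\Hom_\Bbbk(S'_w,Xe_w)$. With these coefficients, the first complex in \eqref{eq:bar} is the bar complex computing $\RHom_{B^{\op}}(S'_w,Xe_w)$.
\end{proof}

We call these complexes the \emph{pieces} of $E(X,Y)$ and $E(B,X)$. If all pieces but one are acyclic, the remaining piece computes the cohomology.

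\section{The symmetric square dg algebra of the annulus}\label{sec:algebra}

\subsection{Diagrams and their grading}

We use the arc system of \cite[Section~3]{LW}. Its gentle algebra has arrows
\[
\alpha_i\colon L_i\to L_{i+1}\quad(1\le i<N),\qquad \beta\colon L_1\to L_t,
\]
and the single relation $\beta\alpha_t=0$. The $\alpha_i$ are consecutive chords along one boundary interval. The chord $\beta$ lies on another interval and crosses nothing. For $i\le k$ we write $i\to k$ for the strand $\alpha_i\cdots\alpha_{k-1}$.

Let $V=\{(i,j)\mid 1\le i<j\le N\}$, ordered componentwise. We draw $(i,j)$ in row $i$ and column $j$, and identify it with the set $\{i,j\}$. Put
\[
I=\{2,\dots,N\}\setminus\{t\},\qquad h_l=\{l,t\}\in V\quad(l\in I).
\]
The vertices $h_l$ form the \emph{hook}, which runs down column $t$ and then along row $t$; see Figure~\ref{fig:grid}.

\begin{figure}[htbp]
\centering
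\begin{tikzcd}[column sep=small,row sep=small]
12\ar[r]\ar[dr,dashed]&13\ar[r]\ar[d]&14\ar[r]\ar[d]&15\ar[r]\ar[d]&16\ar[d]\\
&23\ar[r]\ar[dr,dashed]&\boxed{24}\ar[r]\ar[d]&25\ar[r]\ar[d]&26\ar[d]\\
&&\boxed{34}\ar[r]\ar[dr,dashed]&35\ar[r]\ar[d]&36\ar[d]\\
&&&\boxed{45}\ar[r]\ar[dr,dashed]&\boxed{46}\ar[d]\\
&&&&56
\end{tikzcd}
\caption{The grid for $n_1=n_2=3$, with arrows $x$ (horizontal), $y$ (vertical) and $z$ (dashed). The hook is boxed.}
\label{fig:grid}
\end{figure}

By Subsection~\ref{subsec:strands}, the dg algebra $\tA=\tA_{n_1,n_2}$ has a basis made of three kinds of diagrams. With $v=(i,j)$ and $w=(k,l)$, these are:
\begin{itemize}
\item[--] the uncrossed diagram $a_{v,w}=(i\to k)\otimes(j\to l)$, for $v\le w$;
\item[--] the crossed diagram $c_{v,w}=(i\to l)\otimes(j\to k)$, for $j\le k$;
\item[--] the diagram $b_{j,l}=\beta\otimes(j\to l)$ from $(1,j)$ to $h_l$, for $l\in I$ and $2\le j\le l$.
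\end{itemize}
For $l\le l'$ in $I$, let $g_{l,l'}=(t\to t)\otimes(l\to l')$. This diagram goes from $h_l$ to $h_{l'}$, and it is crossed exactly when $l<t<l'$. The nonzero products and differentials of diagrams are
\begin{equation}\label{eq:table}
\begin{gathered}
a_{v,v'}a_{v',w}=a_{v,w},\qquad a_{v,v'}c_{v',w}=c_{v,w},\qquad c_{v,v'}a_{v',w}=c_{v,w},\\
a_{(1,i),(1,j)}b_{j,l}=b_{i,l},\qquad b_{j,l}\,g_{l,l'}=b_{j,l'},\qquad d(c_{v,w})=a_{v,w},
\end{gathered}
\end{equation}
whenever the left-hand sides are defined. Indeed, two crossed diagrams multiply to zero, and $\beta$ can only be preceded or followed by a constant strand. The signs are those of \cite{LW}, and so are the names
\begin{align*}
x_{i,j}&=a_{(i,j),(i,j+1)},& y_{i,j}&=a_{(i,j),(i+1,j)},\\
z_{i,i+1}&=c_{(i,i+1),(i+1,i+2)},& u_{1,l}&=b_{l,l}.
\end{align*}
The grading is
\begin{equation}\label{eq:grading}
|a_{v,w}|=0,\qquad |c_{v,w}|=-1,\qquad
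|b_{j,l}|=\begin{cases}m+1&\text{if }l<t,\\ m&\text{if }l>t.\end{cases}
\end{equation}

\begin{remark}
Any grading in which the diagrams are homogeneous reduces to \eqref{eq:grading} by shifting the generating objects, which does not affect Hochschild cohomology. Indeed, $|a_{v,w}|=|a_{(1,2),w}|-|a_{(1,2),v}|$, so after shifting we may assume that all $a_{v,w}$ have degree $0$. Then \eqref{eq:table} forces \eqref{eq:grading} with $m=|u_{1,N}|$.
\end{remark}

The dg algebra $\tA$ is directed, with $e_v=a_{v,v}$. It splits as $\tA=B\oplus M$, where the subalgebra $B$ is spanned by the $a$'s and $c$'s, and the ideal $M$ by the $b$'s. Every $b_{j,l}$ starts in the first row and ends below it, and no diagram moves upwards. Hence $M\otimes_KB\otimes_KM=0$. By \eqref{eq:table}, $Me_w=0$ for $w$ outside the hook, and
\begin{equation}\label{eq:projective}
Me_{h_l}=Be_{1,l}\cdot u_{1,l}\cong Be_{1,l}[-|u_{1,l}|]\qquad(l\in I).
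\end{equation}

\subsection{Rectangles and squares}

The $c_{v,w}$ and their differentials span an acyclic dg ideal $J$ of $B$. Thus $B\to\Gamma:=B/J$ is a quasi-isomorphism onto an algebra concentrated in degree $0$. (This is the Auslander algebra of type $\mathbb A_{N-1}$, as in \cite{DJL}.) For $v=(i,j)$, the module $e_v\Gamma$ has as a basis the $a_{v,w}$ with $w$ in the \emph{rectangle}
\[
R_v=\{(k,l)\mid i\le k<j\le l\le N\}.
\]
An arrow $x$ or $y$ between two vertices of $R_v$ sends one basis vector to the other.

The \emph{square at $v=(i,j)$} consists of those of the vertices $(i,j)$, $(i,j+1)$, $(i+1,j)$, $(i+1,j+1)$ that lie in $V$, together with the arrows $x$, $y$, $z$ between them. We put $e_w=0$ for $w\notin V$.

\begin{lemma}\label{lem:square}
For a right dg $B$-module $Y$, the complex $\RHom_B(S_v,Y)$ is quasi-isomorphic to
\[
\square_vY=Ye_{i,j}\oplus(Ye_{i,j+1}\oplus Ye_{i+1,j})[-1]\oplus Ye_{i+1,j+1}[-2].
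\]
Up to signs, the components of the differential are the differential of $Y$ and the right multiplications by the arrows of the square at $v$.
\end{lemma}

\begin{proof}
Let $F$ be the sum of the shifted projectives $e_wB$ with generators $f_0,f_1,f_2,f_3$ of degrees $0,-1,-1,-2$ at the four vertices of the square, in the order listed above. We omit the generators whose vertex is not in $V$. Set $df_0=0$ and
\[
df_1=f_0x_{i,j},\qquad df_2=f_0y_{i,j},\qquad
df_3=\begin{cases}f_1y_{i,j+1}-f_2x_{i+1,j}&\text{if }j>i+1,\\ f_1y_{i,j+1}-f_0z_{i,i+1}&\text{if }j=i+1.\end{cases}
\]
Then $d^2=0$ by \eqref{eq:table}, the module $F$ is semi-projective, and $\Hom_B(F,Y)=\square_vY$. It remains to show that the map $F\to S_v$ sending $f_0$ to $1$ is a quasi-isomorphism. Now $F$ is quasi-isomorphic to $F\otimes_B\Gamma$, which is the complex
\begin{equation}\label{eq:mesh}
0\to e_{i+1,j+1}\Gamma\to e_{i,j+1}\Gamma\oplus e_{i+1,j}\Gamma\to e_{i,j}\Gamma\to0.
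\end{equation}
Left multiplication by $y$ gives injections $e_{i+1,j}\Gamma\to e_{i,j}\Gamma$ and $e_{i+1,j+1}\Gamma\to e_{i,j+1}\Gamma$. Their cokernels are the top rows of $R_{i,j}$ and $R_{i,j+1}$, that is, $\{i\}\times[j,N]$ and $\{i\}\times[j+1,N]$. Left multiplication by $x_{i,j}$ embeds the second cokernel into the first and misses only the vertex $(i,j)$. So \eqref{eq:mesh} resolves $S_v$.
\end{proof}

The reflection $(i,j)\mapsto(N+1-j,N+1-i)$ induces an anti-automorphism of $B$. Hence Lemma~\ref{lem:square} has a mirror image: for a left dg module $Z$, the complex $\RHom_{B^{\op}}(S'_{k,l},Z)$ is quasi-isomorphic to
\[
\square'_{k,l}Z=e_{k,l}Z\oplus(e_{k-1,l}Z\oplus e_{k,l-1}Z)[-1]\oplus e_{k-1,l-1}Z[-2],
\]
where the arrows now act by left multiplication.

\begin{lemma}\label{lem:corner}
Let $w\ge v=(i,j)$. Then $\square_w(e_vB)$ is acyclic unless $w=(j-1,N)$, in which case its cohomology is $\Bbbk$ in degree $0$.
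\end{lemma}

\begin{proof}
We may replace $e_vB$ by $e_v\Gamma$. If $w\notin R_v$, then $w\ge v$ forces the whole square at $w$ to lie below $R_v$, and the complex is zero. If $w\in R_v$, the square meets $R_v$ in a block of size $2\times2$, $1\times2$, $2\times1$ or $1\times1$. The arrows inside the block act bijectively, so the complex is acyclic in the first three cases. The last case occurs exactly when $w$ is the lower right corner $(j-1,N)$ of $R_v$.
\end{proof}

\section{Hochschild cohomology of the symmetric square algebras}

\subsection{Hochschild cohomology of the dg algebra}

We compute the four terms of Lemma~\ref{lem:split}.

\begin{proposition}\label{prop:four}
The following hold.
\begin{enumerate}
\item $H^*E(B,B)$ is $\Bbbk$ in degree $0$.
\item $H^*E(M,M)$ is $\Bbbk$ in degree $0$.
\item $H^*E(M,B)$ is $\Bbbk$ in degree $-m$ if $n_2=2$, and zero otherwise.
\item $H^*E(B,M)$ is $\Bbbk$ in degree $m+3$ if $n_1=2$, and zero otherwise.
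\end{enumerate}
\end{proposition}

\begin{proof}
We obtain the pieces from Lemma~\ref{lem:filter}, formula \eqref{eq:projective} and Lemma~\ref{lem:square}. We use Lemma~\ref{lem:filter}(1) in the first three cases and Lemma~\ref{lem:filter}(2) in the last.

(1) The pieces are $\square_v(e_vB)$ for $v\in V$. By Lemma~\ref{lem:corner}, only $v=(N-1,N)$ contributes, and it gives $\Bbbk$ in degree $0$.

(2) The pieces are $\square_{h_l}(e_{1,l}M)[|u_{1,l}|]$ for $l\in I$. The module $e_{1,l}M$ has one basis vector $b_{l,l'}$ at each hook vertex $h_{l'}$ with $l'\ge l$. If $l<N$, the square at $h_l$ contains exactly two hook vertices, namely $h_l$ and the next one $h_{l'}$. They are joined by the arrow $g_{l,l'}$, which is a $y$ for $l<n_1$, a $z$ for $l=n_1$, and an $x$ for $l>t$. Since $b_{l,l}\,g_{l,l'}=b_{l,l'}$, the piece is acyclic. The piece for $l=N$ is spanned by $u_{1,N}$, shifted to degree $0$.

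(3) The pieces are $\square_{h_l}(e_{1,l}B)[|u_{1,l}|]$ for $l\in I$. By Lemma~\ref{lem:corner}, such a piece is acyclic unless $\{l,t\}=\{l-1,N\}$. This equality means $l=N$ and $t=N-1$, so it occurs only for $n_2=2$. The piece then gives $\Bbbk$ in degree $-|u_{1,N}|=-m$.

(4) The pieces are $\square'_{h_l}(Be_{1,l})[-|u_{1,l}|]$ for $l\in I$. The module $Be_{1,l}$ has one basis vector at each of the vertices $(1,2),\dots,(1,l)$, and the arrows $x$ between them act bijectively. The hook lies below the first row, so the piece is zero unless $h_l=(2,k)$ for some $k\ge3$. In that case it is the two-term complex
\[
e_{1,k}Be_{1,l}\longrightarrow e_{1,k-1}Be_{1,l},
\]
which is acyclic unless $k=l+1$. The equality $\{l,t\}=\{2,l+1\}$ means $l=2$ and $t=3$, so it occurs only for $n_1=2$. The piece then gives $\Bbbk$ in degree $2+|u_{1,2}|=m+3$.
\end{proof}

This already determines the dimensions. We record generators as well.

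\begin{theorem}\label{thm:main}
The Hochschild cohomology of $\tA_{n_1,n_2}$ has a basis represented by
\begin{itemize}
\item[--] the unit, in degree $0$;
\item[--] the derivation $\theta$ that is zero on $B$ and the identity on $M$, in degree $1$;
\item[--] if $n_2=2$, a cocycle $\phi$ of degree $1-m$ with $\phi(u_{1,N})=y_{1,N}\cdots y_{n_1,N}$;
\item[--] if $n_1=2$, a cocycle $\psi$ of degree $m+3$ with $\psi(x_{1,2},y_{1,3})=u_{1,2}$ and $\psi(z_{1,2})=0$.
\end{itemize}
In particular, Theorem~\ref{thm:intro} holds.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:split} and Proposition~\ref{prop:four} give the dimensions. The derivation $\theta$ corresponds to $\operatorname{id}_M\in H^0E(M,M)$, which is nonzero because $H^*(M)=M\ne0$.

Let $n_2=2$. Then $h_N$ is the greatest vertex, and $Me_{h_N}$ is the projective sub-bimodule generated by $u_{1,N}$. All the other pieces of $E(M,B)$ are acyclic. So evaluation at $u_{1,N}$ is, up to shift, a quasi-isomorphism from $E(M,B)$ onto $e_{1,N}Be_{N-1,N}=\Bbbk\,y_{1,N}\cdots y_{n_1,N}$. This gives $\phi$.

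Let $n_1=2$. Then $h_2=(2,3)$ is the least hook vertex, and $Me_{h_2}=\Bbbk u_{1,2}$ is a quotient bimodule of $M$. All the other pieces of $E(B,M)$ are acyclic. So $\Hom_{K^e}(T,M)\to\Hom_{K^e}(T,\Bbbk u_{1,2})$ is a surjective quasi-isomorphism. Its target has a basis dual to the three tensors $x_{1,2}y_{1,3}$, $z_{1,2}$ and $x_{1,2}\otimes y_{1,3}$. The differential sends the first basis vector to a signed sum of the other two. Hence the third spans the cohomology, and it lifts to a cocycle $\psi$.
\end{proof}

\subsection{Hochschild cohomology of the cohomology algebra}

This subsection is not needed for Theorem~\ref{thm:intro}. The cohomology algebra is $\cA_{n_1,n_2}=\Gamma\oplus M$. We write $\HH^{r,s}$ for its Hochschild cohomology in Hochschild degree $r$ and internal degree $s$.

\begin{theorem}\label{thm:graded}
The space $\HH^{*,*}(\cA_{n_1,n_2})$ has a basis consisting of $1$ in bidegree $(0,0)$, $\theta$ in $(1,0)$, a class $\phi$ in $(1,-m)$ if $n_2=2$, a class $\psi$ in $(2,m+1)$ if $n_1=2$, and two further classes, in $(1,0)$ and $(3,-1)$, if $n_1\ge2$.
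\end{theorem}

\begin{proof}
Repeat the argument with $\Gamma$ in place of $B$, using the resolution \eqref{eq:mesh}. The squares are the same, except that the arrows $z$ are absent. We used such an arrow only once, in Proposition~\ref{prop:four}(2) for $l=n_1\ge2$. That piece now has zero differential. It is spanned by $b_{n_1,n_1}$ and $b_{n_1,n_1+2}$, which after the shift lie in bidegrees $(0,0)$ and $(2,-1)$. The only other nonacyclic piece of $E(M,M)$ lies in bidegree $(0,0)$. Connecting maps have bidegree $(1,0)$, so they vanish. Lemma~\ref{lem:split} now gives the result, and $\phi$ and $\psi$ are detected by the same evaluations as before.
\end{proof}

\begin{corollary}\label{cor:formal}
The dg algebra $\tA_{n_1,n_2}$ is formal if and only if $n_1=1$. It has a minimal $A_\infty$-model with $m_r=0$ for all $r\ge4$.
\end{corollary}

\begin{proof}
If $n_1=1$, no $g_{l,l'}$ is crossed, so $J$ annihilates $M$. Then $J$ is an acyclic dg ideal of $\tA$ with quotient $\cA_{1,n_2}$. If $n_1\ge2$, the total dimensions in Theorems~\ref{thm:main} and~\ref{thm:graded} differ by two, so $\tA$ is not quasi-isomorphic to its cohomology algebra.

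By homotopy transfer \cite{Ka,Me}, a contraction of a dg algebra onto its cohomology yields a minimal model whose operations are signed sums of composites of the product and the maps of the contraction. Choose the contraction to preserve weight. Then $m_r$ preserves weight and has degree $2-r$. The algebra $\cA_{n_1,n_2}$ lives in degree $0$ in weight $0$, lives in degrees $m$ and $m+1$ in weight $1$, and has no other weights. Hence $m_r=0$ for $r\ge4$.
\end{proof}

\begin{remark}
In \cite{LW} the generators are described as the classes that survive a spectral sequence from $\HH^{*,*}(\cA_{n_1,n_2})$ to $\HH^*(\tA_{n_1,n_2})$. Its differentials preserve weight and raise the Hochschild degree by at least two. The classes $\phi$ and $\psi$ survive because they are alone in their weights. The classes $1$ and $\theta$ survive because they are cocycles for the minimal model and have Hochschild degree at most one. By Theorem~\ref{thm:main} these classes span the stable page, which recovers the list in \cite{LW}. The two classes that cancel there, through the bracket with $m_3$, are the two ends of the arrow $z_{n_1,n_1+1}$ in the proof of Proposition~\ref{prop:four}(2).
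\end{remark}

\end{document}
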